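\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\mathsf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cf}{cf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Gelfand-Tsetlin modules and quiver Grassmannians]{Gelfand-Tsetlin modules of quantum $\gl_n$ and quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
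Our aim is to extend the betweenness conditions of Gelfand and Tsetlin to all irreducible Gelfand-Tsetlin modules for $U_q(\gl_n)$, with no restriction on singularities or multiplicities. We attach $n-1$ intervals to such a module and prove that the central characters of $U_q(\gl_{n-1})$ occurring in it are obtained by choosing one point in each interval. On each component the center acts through the cohomology ring of a quiver Grassmannian determined by the intervals. This gives the size of the largest Jordan cell and a criterion for complete reducibility of the restriction. The results hold when $q$ is not a root of unity and when $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

The basis of Gelfand and Tsetlin \cite{GT} rests on two properties of an irreducible finite dimensional $\gl_n$-module. The central characters of $\gl_{n-1}$ that occur in it are given by betweenness conditions, and the center of $U(\gl_{n-1})$ is diagonalizable. Infinite dimensional Gelfand-Tsetlin modules were investigated in \cite{DFO}, \cite{FO}, \cite{FGR}, \cite{FGRZ}, \cite{EMV} and many other papers. The irreducible ones were classified in \cite{KTWWY}, \cite{W}, and their multiplicities can be found by an algorithm of Kazhdan-Lusztig type \cite{SW}. For these modules the center is usually not diagonalizable.

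The quantum theory was developed in \cite{MT}, \cite{FRZ}, \cite{H}. Futorny, Ramirez and Zhang \cite{FRZ} constructed irreducible modules whose tableaux are described by inequalities and on which the Gelfand-Tsetlin subalgebra has Jordan cells of size $2$. We determine what replaces these inequalities and Jordan cells, in row $n-1$, for an arbitrary irreducible module. The rows that occur are always the transversals of a system of $n-1$ intervals, which may overlap and may be infinite. The center of $U_q(\gl_{n-1})$ acts on each component through the cohomology ring of a quiver Grassmannian built from the intervals (Theorem \ref{main}). We then realize every component explicitly and give a formula for the intervals (Theorem \ref{formula}). The restriction is completely reducible exactly when no two intervals have more than one point in common (Theorem \ref{semisimple}). We only assume that the center of $U_q(\gl_{n-1})$ acts locally finitely, so the modules need not be weight modules. The results concern one step of the Gelfand-Tsetlin chain; we do not construct tableau bases.

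The proofs include the case $q=1$. There the largest Jordan cell of the Casimir element of $\gl_{n-1}$ has size one more than the dimension of the quiver Grassmannian (Theorem \ref{classical}). This applies to every irreducible highest weight module.

The closest earlier results known to us are the following. The Gelfand-Tsetlin subalgebra acts on the universal Verma module through the cohomology of Laumon spaces \cite{FFFR}, and divided differences describe its action on universal tableaux modules \cite{FGRZ}, \cite{EMV}. Our intervals are analogous to Chan's highest derivative multisegment for $p$-adic groups \cite{C2}, and Proposition \ref{hecke} is close to his work \cite{C2}, \cite{C3} on standard modules in Jacquet modules. Its multiplicity one part is known for $p$-adic groups \cite{AGRS}, \cite{C1}, and was transferred to $GL_n(\C)$ in \cite{CW}. The passage to Hecke algebras follows ideas of \cite{AS}, \cite{OR}, \cite{CR}.

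\section{Preliminaries}

Throughout, $q\in\C^\times$ is either $1$ or not a root of unity, $\xi=q-q^{-1}$, $n\ge2$ and $m=n-1$. Let $W$ have basis $w_1,\dots,w_n$ and let $V$ be the span of $w_1,\dots,w_m$. Define $T$ on $W\otimes W$ by
\[
T(w_i\otimes w_j)=\begin{cases}w_j\otimes w_i,&i<j,\\ q\,w_i\otimes w_i,&i=j,\\ w_j\otimes w_i+\xi\, w_i\otimes w_j,&i>j.\end{cases}
\]
Write $T=\mathsf P\mathsf R$, where $\mathsf P$ is the flip. For $q\neq1$ the algebra $U=U_q(\gl_n)$ is generated by the entries of an upper triangular matrix $\mathsf L^+$ and a lower triangular matrix $\mathsf L^-$, with $l_{ii}^\pm=q^{\pm\epsilon_i}$ and
\[
\mathsf R\mathsf L_1^\pm\mathsf L_2^\pm=\mathsf L_2^\pm\mathsf L_1^\pm\mathsf R,\qquad \mathsf R\mathsf L_1^+\mathsf L_2^-=\mathsf L_2^-\mathsf L_1^+\mathsf R;
\]
see \cite{FRT}. We use the coproduct $l^\pm_{ij}\mapsto\sum_k l^\pm_{kj}\otimes l^\pm_{ik}$. The action on $W$ is $\mathsf L^+\mapsto\mathsf R$, $\mathsf L^-\mapsto\mathsf R_{21}^{-1}$, so the $l^-_{i+1,i}$ are raising operators. Put $Y=((\mathsf L^-)^{-1}\mathsf L^+-1)/\xi$. For $q=1$ put $U=U(\gl_n)$ and $Y=\sum e_{ij}\otimes E_{ji}$.

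For a $U$-module $X$ the maps $\mathsf P\mathsf L^\pm:W\otimes X\to X\otimes W$ are homomorphisms. Thus $Y$ is a natural endomorphism of $W\otimes X$, and
\begin{equation}\label{YT}
Y_{W\otimes X}=T(1\otimes Y_X)T+T.
\end{equation}
Both facts also hold for $q=1$. Put $\langle s\rangle=(q^{2s}-1)/\xi$, which means $s$ when $q=1$. If $L(\lambda)$ is irreducible and finite dimensional of type $1$, then $Y$ acts on $L(\lambda+\epsilon_i)\subset W\otimes L(\lambda)$ by $\langle\lambda_i-i+1\rangle$; see \cite{AS}, \cite{OR}.

Let $U'=U_q(\gl_m)\subset U$. With respect to $W=V\oplus\C w_n$ write
\[
Y=\begin{pmatrix}y&\delta\\ \rho&\theta\end{pmatrix}.
\]
Then $y$ is the matrix $Y$ of $U'$. For a $U$-module $M$ the maps $\rho:V\otimes M\to M$, $\delta:M\to V\otimes M$ and $\theta$ are $U'$-homomorphisms. We write $\rho^{(k)}:V^{\otimes k}\otimes M\to M$ and $\delta^{(k)}:M\to V^{\otimes k}\otimes M$ for the iterates. The algebra $U$ is generated by $U'$, the entries of $\rho$ and $\delta$, and central elements.

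Set $a^+=q^2a+q$ and let $a\mapsto a^-$ be the inverse map, so that $\langle s\rangle^\pm=\langle s\pm1\rangle$. This defines a free action of $\mathbb Z$ on the set $\A=\{a\in\C:1+\xi a\ne0\}$ of \emph{colors}. We order each orbit by $a<a^+$. An \emph{interval} is a non-empty convex subset of an orbit. A finite interval $[a,b]$ is a \emph{segment}, with bottom $a$ and top $b$.

The affine Hecke algebra $H_k$ is generated by the finite Hecke algebra, with $(T_i-q)(T_i+q^{-1})=0$, and by $\C[y_1,\dots,y_k]$, subject to
\begin{equation}\label{bern}
T_if=(s_if)T_i+(1+\xi y_{i+1})\frac{f-s_if}{y_{i+1}-y_i}.
\end{equation}
By \eqref{YT} it acts naturally on $V^{\otimes k}\otimes X$ for every $U'$-module $X$. The factors $V$ are numbered from the right, and $y_i$ is the operator $y$ of the module $V^{\otimes(i-1)}\otimes X$. Let $\Lambda_k=\C[y_1,\dots,y_k]^{S_k}$. Let $\e_k$ be the idempotent proportional to $\sum_w q^{\ell(w)}T_w$. Vectors fixed by $\e_k$ are called \emph{symmetric}.

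The next proposition is proved in Appendix \ref{app}. A subscript $1$ on $\rho,\delta,\theta$ means tensoring on the left with the identity of $V$.

\begin{proposition}\label{relations}
We have $\rho^{(k)}=\rho^{(k)}\e_k$, $\delta^{(k)}=\e_k\delta^{(k)}$ and
\begin{equation}\label{comm}
q\,\delta\rho=\rho_1T\delta_1+(1+\xi y)(\theta_1-y).
\end{equation}
\end{proposition}

For a $U'$-submodule $P\subset V\otimes X$, let $\cf P$ be the span of the \emph{coefficients} $p_l$ of the elements $p=\sum w_l\otimes p_l$ of $P$. It is the image of $V^*\otimes P\to X$, hence a submodule. We have
\begin{equation}\label{triang}
T(w_j\otimes p)=\sum_{l\ne j}w_l\otimes w_j\otimes p_l+w_j\otimes\Big(q\,w_j\otimes p_j+\xi\sum_{l<j}w_l\otimes p_l\Big).
\end{equation}
So the coefficients of these $m$ vectors span $V\otimes\operatorname{span}\{p_1,\dots,p_m\}$.

\subsection{Gelfand-Tsetlin modules}

Let $Z'$ be the center of $U'$. There is a polynomial $C(u)\in Z'[u]$ that acts on a module of highest weight $\mu$ by $\prod_{i=1}^m(u-\langle\mu_i-i+1\rangle)$. Its coefficients generate $Z'$, together with $q^{\pm(\epsilon_1+\dots+\epsilon_m)}$ when $q\neq1$ \cite[Theorem 14]{FRT}. Let $c(u)$ be the corresponding polynomial for $U$. By Dixmier's version of Schur's lemma, it has scalar coefficients on an irreducible $U$-module.

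\begin{lemma}\label{center}
On $V\otimes X$ we have $(1\otimes C)(y)=0$ and
\begin{equation}\label{shift}
C_{V\otimes X}(u)=(1\otimes C_X(u))\,\frac{u-y^+}{u-y}.
\end{equation}
On a $U$-module we have, as series in $u^{-1}$,
\begin{equation}\label{schur}
u-\theta-\rho(u-y)^{-1}\delta=\frac{c(u)}{q^{-2m}C(u^+)}.
\end{equation}
\end{lemma}

\begin{proof}
Irreducible finite dimensional modules of type $1$ separate the elements of $U$ and of $U'$ (cf.\ \cite[5.11]{J}), so it suffices to check the identities on them. The first two follow from the eigenvalues of $y$.

For the third, let $L'(\mu)$ be a $U'$-constituent of $L(\lambda)$. Let $Y$ act on the space $\Hom_{U'}(L'(\mu),W\otimes L(\lambda))$. Its eigenvalues are $\langle\lambda_1\rangle$ and the numbers $\langle\lambda_{i+1}-i\rangle$ with $\mu_i>\lambda_{i+1}$. The eigenvalues of the block $y$ are the numbers $\langle\mu_i-i\rangle$ for the same $i$. The left side of \eqref{schur} is $\det(u-Y)/\det(u-y)$. The omitted factors, with $\mu_i=\lambda_{i+1}$, cancel on the right side.
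\end{proof}

\begin{definition}
A $U$-module is a \emph{Gelfand-Tsetlin module} if the algebra $\Gamma_q$ generated by the centers of $U_q(\gl_1),\dots,U_q(\gl_n)$ acts locally finitely. A $U$-module or $U'$-module is \emph{discrete} if $Z'$ acts locally finitely.
\end{definition}

A discrete module decomposes as $X=\bigoplus X_\chi$. Here $\chi$ runs over multisets of $m$ colors, and $X_\chi$ is the generalized eigenspace on which $C(u)$ has the value $\prod_{l\in\chi}(u-l)$. The roots are colors because $C(-1/\xi)$ is invertible for $q\ne1$. For a Gelfand-Tsetlin module, $\chi$ records row $n-1$ of a tableau.

Let $F_aX$ be the generalized $a$-eigenspace of $y$ on $V\otimes X$, with projection $\pi_a$. The functor $F_a$ is exact. Put $\alpha_a=\{a^+\}-\{a\}$. By Lemma \ref{center}, $F_aX_\chi=0$ unless $a\in\chi$, and then it has character $\chi+\alpha_a$.

A \emph{content} is a finite multiset $\beta$ of colors, with multiplicities $\beta_a$. We write $\chi+\beta$ for $\chi+\sum\beta_a\alpha_a$; the $\alpha_a$ are linearly independent. We denote by $F_\beta X$ the part of $V^{\otimes|\beta|}\otimes X$ on which the generalized eigenvalues of the $y_i$ form the multiset $\beta$.

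\section{Hecke algebra modules and quiver Grassmannians}

In this section $H_k$-modules are finite dimensional and the eigenvalues of the $y_i$ are colors. We call $k$ the \emph{rank} of the module. The joint generalized eigenvalues of $(y_1,\dots,y_k)$ are its \emph{words}. We write $A\times B$ for induction, and $A^*$ for the dual with respect to the anti-involution fixing the generators.

We use the following standard facts \cite{K}, \cite{V}. Restrictions of $A\times B$ have a Mackey filtration, so its words are the shuffles of words of $A$ and $B$. Also $(A\times B)^*\cong B^*\times A^*$. The dimension of the space of symmetric vectors is multiplicative under $\times$. Finally, \eqref{bern} shows that $T_if\e_k=qf\e_k$ exactly when $s_if=f$. Hence for symmetric $v$,
\begin{equation}\label{cyclic}
(\e_p\otimes\e_{k-p})H_kv=\C[y_1,\dots,y_k]^{S_p\times S_{k-p}}v.
\end{equation}
If $\Lambda_k$ acts on $v$ by scalars, the symmetric polynomials in either one of the two groups of variables suffice here.

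\subsection{Standard modules}

A segment $\Delta=[a,b]$ also denotes the one dimensional module with word $(a,a^+,\dots,b)$ and $T_i=q$. Two segments are \emph{linked} if their union is a segment different from both.

\begin{theorem}[{\cite[4.2, 4.6]{Z}}]\label{zel}
If $\Delta,\Delta'$ are not linked, then $\Delta\times\Delta'\cong\Delta'\times\Delta$. If they are linked and $\Delta$ has the larger top, then $\Delta\times\Delta'$ has a submodule isomorphic to $(\Delta\cup\Delta')\times(\Delta\cap\Delta')$.
\end{theorem}

This holds for all our values of $q$, since the module categories and induction functors do not depend on $q$ \cite{BK1}, \cite[\S3.2]{Ro}.

Extend the order on orbits to a total order on $\A$. For a finite multiset $\h$ of segments, the \emph{standard module} $\cS(\h)$ is their product in the order of weakly increasing tops.

\begin{lemma}\label{JM}
Let $v\ne0$ satisfy $y_iv=a_iv$ for $1\le i\le k$. Let $H_{[p,k]}$ be generated by the $y_i,T_i$ with $i\ge p$. Suppose that for each $p$ the color $a_p^-$ is not an eigenvalue of $y_k$ on $H_{[p,k]}v$. Then $\e_kv\ne0$.
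\end{lemma}

\begin{proof}
By induction, the symmetrization $v'$ of $v$ in the last $k-1$ positions is non-zero. Also $y_1v'=a_1v'$. Put $t=T_{k-1}\cdots T_1$ and $\mathcal J=\sum_{i<k}T_i\cdots T_2T_1T_2\cdots T_i$. Iterating $y_{i+1}=T_iy_iT_i+T_i$ gives
\[
y_kt=t\big(y_1(1+\xi\mathcal J)+\mathcal J\big).
\]
The vector $\e_kv$ is a non-zero multiple of $v'+\sum_iq^iT_i\cdots T_1v'=(1+q\mathcal J)v'$. If it vanishes, then $\mathcal Jv'=-q^{-1}v'$ and $y_ktv'=a_1^-tv'$, contrary to the hypothesis.
\end{proof}

The first part of the next lemma is the Hecke algebra form of a theorem of Jacquet and Shalika \cite{JS}.

\begin{lemma}\label{standard}
A standard module is generated by its symmetric vector. The symmetric vector of any product of segments generates a standard module. A product of pairwise unlinked segments is irreducible.
\end{lemma}

\begin{proof}
Let $v$ be the image of the inducing vector in a non-zero quotient of $\cS(\h)$. Every word of $H_{[p,k]}v$ ends in the top of the segment containing position $p$, or of a later segment. This top is at least $a_p$, so $\e_kv\ne0$ by Lemma \ref{JM}. Thus every non-zero quotient has a symmetric vector, which proves the first claim.

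In an arbitrary product, take two adjacent factors with decreasing tops. If they are unlinked, interchange them. Otherwise pass to the submodule given by Theorem \ref{zel}, which contains the unique symmetric line. The second operation increases the sum of the squares of the lengths. The first preserves this sum and reduces the number of inversions. So the process ends at a standard module.

An unlinked product and its dual are both standard. Hence every non-zero submodule contains the symmetric vector, and this vector generates.
\end{proof}

\subsection{Quiver Grassmannians}

Consider the quiver with vertex set $\A$ and arrows $a^+\to a$. We identify $\h=\{\Delta_1,\dots,\Delta_r\}$ with the direct sum of the indecomposable representations supported on the $\Delta_i$. Let $\Gr_\beta(\h)$ be the projective variety of subrepresentations of dimension vector $\beta$. Let $\cY_a$ be its tautological bundle at $a$. For $a\le b$ put
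\[
\nu_{a,b}(\h)=\dim\ker(\h_b\to\h_{a^-}).
\]
This counts the segments that contain $b$ and have bottom in $[a,b]$, so these numbers determine $\h$. The largest subrepresentation supported in $[a,b]$ has dimension $\nu_{a,t}(\h)$ at each $t\in[a,b]$, and it is a sum of initial parts of the $\Delta_i$. Thus $\h$ is determined by the dimension vectors of its subrepresentations.

\begin{theorem}[{\cite[Theorem 12]{CFFFR}, \cite{CEFF}}]\label{geom}
The variety $\Gr_\beta(\h)$ has an affine paving. The ring $H^*(\Gr_\beta(\h),\C)$ is generated by the Chern classes of the $\cY_a$.
\end{theorem}

For a color $a$ put $a(t)=e^{\xi t}a+(e^{\xi t}-1)/\xi$, which means $a+t$ when $q=1$. Then $a^+(t)=a(t)^+$.

\begin{proposition}\label{cohom}
Let $v$ be the symmetric generator of $\cS(\h)$, which has rank $k$, and let $|\beta|=p\le k$. Let $v_\beta$ be the component of $v$ on which $y_1,\dots,y_p$ have content $\beta$. Evaluation at the elements $a(\eta)$, where $\eta$ runs over the Chern roots of $\cY_a$, induces an isomorphism
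\[
\Lambda_p/\Ann v_\beta\cong H^*(\Gr_\beta(\h),\C).
\]
The dimension of this ring is the number of tuples of initial parts $\Delta_i'\subset\Delta_i$, possibly empty, of total content $\beta$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the set of these tuples and $\mathbb O=\C[[t_1,\dots,t_r]]$. Define
\[
\mathrm{ev}:\Lambda_p\otimes\mathbb O\to\mathbb O^\Phi
\]
by evaluating at the elements $a(t_i)$, $a\in\Delta_i'$. We identify both rings with the reduction of its image modulo $(t_1,\dots,t_r)$.

Replace each letter $a$ of $\Delta_i$ by $a(t_i)$. This deforms $\cS(\h)$ to an $\mathbb O$-free module $\widetilde\cS$. By Nakayama's lemma it is generated by its symmetric vector. Let $E$ be the summand of $(\e_p\otimes\e_{k-p})\widetilde\cS$ belonging to $\beta$. It is $\mathbb O$-free. By \eqref{cyclic} it is cyclic over $\Lambda_p\otimes\mathbb O$ and reduces to $\Lambda_pv_\beta$. The Mackey filtration of $E$ has one layer of rank one for each element of $\Phi$, on which $\Lambda_p$ acts by the corresponding component of $\mathrm{ev}$. These characters are distinct, so over the fraction field $E$ is their direct sum. Hence $E\cong\operatorname{im}(\mathrm{ev})$.

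The torus $\mathbb T=(\C^\times)^r$ scales the summands of $\h$, and its fixed points in $\Gr_\beta(\h)$ form the set $\Phi$. There is no odd cohomology. So the completed equivariant cohomology is $\mathbb O$-free of rank $|\Phi|$, reduces to ordinary cohomology, and embeds in $\mathbb O^\Phi$ by localization. Since $t\mapsto a(t)$ is a local coordinate at $a$, Theorem \ref{geom} and Nakayama's lemma show that $\Lambda_p\otimes\mathbb O$ maps onto it. The composite map to $\mathbb O^\Phi$ is $\mathrm{ev}$.
\end{proof}

\subsection{Restrictions of irreducible modules}

\begin{definition}
An $H_k$-module $K$ is \emph{of standard type} if $\dim\e_kK\le1$ and $H_k\e_kK$ is zero or standard.
\end{definition}

This property passes to submodules and, by Lemma \ref{standard}, to products.

\begin{proposition}\label{hecke}
Let $A$ and $B$ be irreducible of ranks $d$ and $d-k$, and let $H_{d-k}$ act on $A$ in the last $d-k$ positions. Then the $H_k$-module $\Hom_{H_{d-k}}(B,A)$ is of standard type.
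\end{proposition}

\begin{proof}
Replacing $A,B$ by their duals, we consider $K(A,B)=\Hom_{H_{d-k}}(A,B)$ instead, with $H_k$ acting through the anti-involution. We use induction on $d$. Let $b$ be the largest color of $A$. We may assume that $b^+$ does not occur in $B$. Among modules without the color $b^+$, let $\mathcal C$ consist of those whose words all end in $b$, and $\mathcal D$ of those without the color $b$. Both classes include modules of rank $0$.

\emph{Step 1: the case $A,B\in\mathcal C$.} By Lemma \ref{JM}, an irreducible module in $\mathcal C$ has a symmetric vector. By \eqref{cyclic} with $p=0$, there is only one irreducible module with a symmetric vector and a given content. Every content is a sum of pairwise unlinked segments, so this module is their product. Each top ends some word of the product. Hence $A$ and $B$ are products of segments with top $b$.

A non-zero $\phi\in\e_kK(A,B)$ maps $(\e_k\otimes\e_{d-k})A$ onto the line $\e_{d-k}B$. By \eqref{cyclic}, the source is cyclic over the symmetric polynomials in the last $d-k$ variables. Therefore $\dim\e_kK(A,B)\le1$.

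Suppose $K(A,B)\ne0$. Take the summand of the restriction of $A$ to $H_k\otimes H_{d-k}$ whose second part has the content of $B$. Its top Mackey layer is a quotient $\Pi\boxtimes\Pi'$, where $\Pi$ is a product of segments and $\Pi'$ is a product of segments with top $b$. Then $\Pi'\cong B$, so $\Pi^*\subset K(A,B)$. The module $\Pi^*$ contains the symmetric line, and Lemma \ref{standard} applies.

\emph{Step 2: separating the color $b$.} We use a shuffle argument as in \cite{GV}. The \emph{tail} of a word is its longest final part without $b$. If $X'\in\mathcal C$ and $X''\in\mathcal D$, the tails in $X'\times X''$ have length at most the rank of $X''$, with equality only for the trivial shuffle.

Let $j$ be the largest length of a tail in $B$, and let $B^\circ$ be the sum of the generalized eigenspaces with tails of length $j$. Choose an irreducible submodule $B'\boxtimes B''$ of $B^\circ$, with $B''$ of rank $j$. Then $B'\in\mathcal C$, $B''\in\mathcal D$, and $B$ is a quotient of $B'\times B''$. It follows that $B^\circ=B'\boxtimes B''$. Frobenius reciprocity gives
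\[
\Hom(X'\times X'',B)=\Hom(X',B')\otimes\Hom(X'',B''),
\]
and this is zero unless $X''$ has rank $j$. In the same way $A$ is a quotient of some $A'\times A''$, where $A''$ has rank less than $d$.

\emph{Step 3.} We have $K(A,B)\subset K(A'\times A'',B)$. The Mackey layers are indexed by the number of the first $k$ positions that come from $A'$. By Step 2, at most one layer has non-zero homomorphisms to $B$. These homomorphisms form the module coinduced from $K(A',B')\boxtimes K(A'',B'')$. Thus $K(A,B)$ embeds in $K(A'',B'')\times K(A',B')$. The factors are of standard type by induction and by Step 1.
\end{proof}

\section{Betweenness conditions for irreducible modules}

From now on $M$ is an irreducible discrete $U$-module, for example an irreducible Gelfand-Tsetlin module. Its \emph{support} is the set of $\chi$ with $M_\chi\ne0$. Submodules are $U'$-submodules.

\subsection{Extremal components}

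For a submodule $X\subset M$ put
\[
R_aX=\rho(F_aX),\qquad D_aX=\cf(\pi_a\delta X),
\]
and let $R=\sum R_a$, $D=\sum D_a$. If $X\subset M_\chi$, then $R_aX\subset M_{\chi+\alpha_a}$ and $D_aX\subset M_{\chi-\alpha_a}$.

\begin{lemma}\label{moves}
Let $X\subset M_\chi$ be a submodule.
\begin{itemize}
\item[(i)] If $b\ne a^+$, then $R_bR_aX\subset R_aR_bX$ and $D_aD_bX\subset D_bD_aX$.
\item[(ii)] If $b\ne a$, then $D_bR_aX=R_aD_bX$. Moreover $D_aR_aX+X=R_aD_aX+X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $a\ne b$. On $F_bF_aM\oplus F_aF_bM$ put
\begin{equation}\label{tau}
\tau=T-\frac{1+\xi y_2}{y_2-y_1},\qquad \omega=q-\frac{1+\xi y_2}{y_2-y_1}=q^{-1}\,\frac{y_2-y_1^+}{y_2-y_1}.
\end{equation}
These operators are natural in the $U'$-module $M$. By \eqref{bern}, $\tau$ interchanges the two summands, and $\omega$ is invertible on $F_bF_aM$. The identity $\rho^{(2)}\tau=\rho^{(2)}\omega$ gives the first inclusion. For $v\in\delta^{(2)}X$ we have $Tv=qv$. So the component of $v$ in $F_bF_aM$ is $\omega^{-1}\tau$ applied to its component in $F_aF_bM$. This gives the second inclusion.

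(ii) By \eqref{schur}, the operators $\theta$ and $\rho y^i\delta$ act on $M$ as elements of $Z'$, so they preserve $X$. Multiply \eqref{comm} on the right by a polynomial $f(y)$, and use $\delta_1f(y)=f(y_2)\delta_1$ and \eqref{bern}. For $v\in X$ we obtain
\[
q\,\delta\rho f(y)(w_j\otimes v)\equiv(1\otimes\rho f(y))\,T(w_j\otimes\delta v)\pmod{V\otimes X}.
\]
Since $y$ is locally finite, we may replace $f(y)$ by $\pi_a$. Taking coefficients and using \eqref{triang} gives $DR_aX+X=R_aDX+X$. Now compare components.
\end{proof}

By (ii) and irreducibility, $M=\sum_{j,k}D^jR^kX$ for every non-zero submodule $X$. So the entries of the characters in the support lie in finitely many orbits. A \emph{window} $\Omega$ is a union of one segment from each of these orbits that contains some character of the support. Given $\Omega$, put
\[
J=\{a: a,a^+\in\Omega\}.
\]

\begin{proposition}\label{extremal}
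There are $\chi^-,\chi^+\subset\Omega$ such that the $U'$-modules $M^\pm=M_{\chi^\pm}$ are irreducible and the following holds. If $\chi\subset\Omega$ is in the support, then $\chi=\chi^-+\beta$ and $\chi^+=\chi+\beta'$ for contents $\beta,\beta'$ supported in $J$, and
\[
M_\chi=(R^{|\beta|}M^-)_\chi=(D^{|\beta'|}M^+)_\chi.
\]
Moreover, the component $\sigma_\chi:M_\chi\to\e_{|\beta|}F_\beta M^-$ of $\delta^{(|\beta|)}$ is injective.
\end{proposition}

\begin{proof}
Call a color \emph{high} if it is at least the top of the segment of $\Omega$ in its orbit, and \emph{low} otherwise. Take a non-zero submodule $X\subset M_\chi$ with $\chi\subset\Omega$. Apply operators $R_a$, $a\in J$, for as long as a non-zero result is possible. We reach a non-zero $X^+\subset M_{\chi^+}$ with $\chi^+\subset\Omega$. It is killed by all low $R_a$ and all high $D_a$.

Consider $M=\sum D^jR^kX^+$. By Lemma \ref{moves}(i), a low $R_a$ can be moved to the right of high ones, so only high $R_a$ contribute. Likewise the high $D_a$ can be moved to the right of the low ones. They can then be removed by Lemma \ref{moves}(ii). Thus $M$ is spanned by the spaces
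\[
D_{a_1}\cdots D_{a_j}R_{b_1}\cdots R_{b_k}X^+,\qquad a_i\text{ low},\quad b_i\text{ high}.
\]
The character of such a space lies in $\Omega$ only if $k=0$ and all $a_i\in J$. Hence $\chi^+$ is the largest character of the support in $\Omega$, and it does not depend on $X$. Also $X^+=M_{\chi^+}$ for every $X$. So $M^+$ is irreducible, it generates each $M_\chi$ as stated, and every non-zero $X$ is raised onto $M^+$.

Lemma \ref{moves} is unchanged if we interchange $R$ and $D$ and reverse the order of colors. So the same argument produces $M^-$. Every non-zero submodule of $M_\chi$ is lowered onto $M^-$, hence $\ker\sigma_\chi=0$.
\end{proof}

\subsection{Tensor products with an irreducible module}

Put $F=\bigoplus_{a\in J}F_a$. The \emph{depth} $d(X)$ of a non-zero discrete $U'$-module is the largest $d$ with $F^dX\ne0$. It is at most $m|J|$. The algebra $H_d$ acts on $F^dX$.

\begin{lemma}\label{depth}
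Let $L$ be an irreducible $U'$-module of depth $d$.
\begin{itemize}
\item[(i)] Every non-zero submodule of $F^kL$ has depth $d-k$.
\item[(ii)] $F^dL\cong A\boxtimes L_0$, where $A$ is an irreducible finite dimensional $H_d$-module and $L_0$ is an irreducible $U'$-module.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\subset V\otimes X$ be a $y$-stable submodule and $p\in P$. By \eqref{bern}, $Tf(y_2)(w_j\otimes p)\equiv f(y_1)T(w_j\otimes p)$ modulo $V\otimes P$. Let $f$ act as $\sum_{a\in J}\pi_a$ on the vectors involved. Then \eqref{triang} gives
\begin{equation}\label{cf}
F(\cf P)\subset\cf(TFP)+P.
\end{equation}

(i) We show that $d(\cf P)\le d(P)+1$ for every non-zero submodule $P\subset V\otimes X$, by induction on $d(P)$. Replacing $P$ by $\C[y]P$ changes neither side. The module $TFP$ is zero or has depth $d(P)-1$. So the right side of \eqref{cf} has depth at most $d(P)$, as required. If $0\ne P\subset F^kL$, taking coefficients $k$ times gives $L$. Hence $d(P)\ge d-k$. The reverse inequality is clear.

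(ii) Let $P_d\subset F^dL$ be a non-zero $H_d\otimes U'$-submodule, and put $P_{j-1}=\cf P_j$. Each $P_j$ is $H_j$-stable and $P_0=L$. Since $FP_d=0$, \eqref{cf} gives $FP_{d-1}\subset P_d$. If $FP_j\subset P_{j+1}$, then \eqref{cf} gives
\[
FP_{j-1}\subset\cf(T_jP_{j+1})+P_j=P_j.
\]
Hence $F^dL\subset P_d$, and $F^dL$ is irreducible over $H_d\otimes U'$. By Lemma \ref{center} each $y_i$ satisfies a polynomial equation on it. So $H_d$ acts through a finite dimensional quotient, and (ii) follows.
\end{proof}

\begin{proposition}\label{transfer}
For irreducible $U'$-modules $L$ and $N$, the $H_k$-module $\Hom_{U'}(N,F^kL)$ is finite dimensional and of standard type.
\end{proposition}

\begin{proof}
Suppose it is non-zero, and use the notation of Lemma \ref{depth}. Then $N$ has depth $d-k$, and $F^{d-k}N\cong B\boxtimes N_0$ with irreducible factors. A non-zero map from $N$ is injective, so the exact functor $F^{d-k}$ does not kill it. This gives an $H_k$-embedding
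\[
\Hom_{U'}(N,F^kL)\subset\Hom_{H_{d-k}}(B,A)\otimes\Hom_{U'}(N_0,L_0).
\]
The last factor has dimension one. Now apply Proposition \ref{hecke}.
\end{proof}

\subsection{Action of the center of $U_q(\gl_{n-1})$}

Let $I_1,\dots,I_m$ be intervals. A \emph{transversal} is a multiset $\chi=\{l_1,\dots,l_m\}$ with $l_i\in I_i$. Let $\h(I)$ be the direct sum of the interval representations of the quiver supported on the sets $\{a:a,a^+\in I_i\}$. For a transversal $\chi$ put
\[
\beta_a=\#\{i: a\in I_i,\ a<l_i\},\qquad \Gr_\chi=\Gr_\beta(\h(I)).
\]
The number $\beta_a$ depends only on $\chi$: within the orbit of $a$, it is the number of entries above $a$ minus the number of intervals lying entirely above $a$. For all but finitely many $a$ it equals $0$ or $\dim\h(I)_a$. So $\Gr_\chi$ is a projective variety even when the intervals are infinite.

Let $\cZ_\chi$ be the image of $Z'$ in $\operatorname{End}M_\chi$. Here is the first main theorem.

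\begin{theorem}\label{main}
Let $M$ be an irreducible discrete $U_q(\gl_n)$-module. There are intervals $I_1,\dots,I_{n-1}$, unique up to order, such that $M_\chi\ne0$ if and only if $\chi$ is a transversal. For every transversal $\chi$ there is an isomorphism
\[
\cZ_\chi\cong H^*(\Gr_\chi,\C),\qquad C(u)\mapsto\prod_{l\in\chi}(u-l)\prod_{a,\eta}\frac{(u-a^+(\eta))(u-a)}{(u-a(\eta))(u-a^+)},
\]
where $\eta$ runs over the Chern roots of $\cY_a$. The dimension of $\cZ_\chi$ is the number of tuples in $I_1\times\dots\times I_{n-1}$ whose entries form the multiset $\chi$.
\end{theorem}

\begin{proof}
Fix a window $\Omega$. The map $\sigma=\sigma_{\chi^+}:M^+\to F^kM^-$ is non-zero and symmetric. By Proposition \ref{transfer}, $H_k\sigma\cong\cS(\h)$ for a multiset $\h$ of segments in $J$.

Let $\beta$ be supported in $J$, with $|\beta|=p\le k$, and put $\chi=\chi^-+\beta$. We set $M_\chi=0$ if $\chi$ is not a multiset. By \eqref{shift}, $C(u)$ acts on $V^{\otimes p}\otimes M^-$ as
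\begin{equation}\label{Cu}
\prod_{l\in\chi^-}(u-l)\prod_{j=1}^p\frac{u-y_j^+}{u-y_j}.
\end{equation}
Its coefficients generate $\Lambda_p$. Indeed, the logarithm yields the sums $\sum_j((y_j^+)^s-y_j^s)$, which are triangular in the power sums. For $q\neq1$ the element $q^{\epsilon_1+\dots+\epsilon_m}$ acts by a scalar. Since $\sigma_\chi$ is injective, $\cZ_\chi$ is the quotient of $\Lambda_p$ by the annihilator of $\sigma_\chi(M_\chi)$.

The component $\sigma_\beta$ of $\sigma$, in the sense of Proposition \ref{cohom}, is the composite
\[
M^+\longrightarrow V^{\otimes(k-p)}\otimes M_\chi\xrightarrow{\ 1\otimes\sigma_\chi\ }V^{\otimes k}\otimes M^-,
\]
where the first map is a component of $\delta^{(k-p)}$. By Proposition \ref{extremal}, the coefficients of the first map span $M_\chi$. So an element of $\Lambda_p$ kills $\sigma_\chi(M_\chi)$ if and only if it kills $\sigma_\beta$. Proposition \ref{cohom} now gives
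\begin{equation}\label{local}
\cZ_{\chi^-+\beta}\cong H^*(\Gr_\beta(\h),\C).
\end{equation}
In particular $M_{\chi^-+\beta}\ne0$ exactly when $\beta$ is the content of a tuple of initial parts of the segments of $\h$.

If $j$ segments have bottom $a$, then $\chi^-+j\alpha_a$ is in the support. So $a$ occurs at least $j$ times in $\chi^-$. Replace each segment $[a,b]$ by the interval $[a,b^+]$, and add a one point interval for each remaining entry of $\chi^-$. We obtain $m$ intervals $I_i^\Omega$ whose transversals are the characters of the support in $\Omega$. These intervals are unique up to order, because the transversals determine $\chi^-$ and all $\nu_{a,b}(\h)$.

Let $\Omega\subset\Omega'$ be windows. Each $I_i^{\Omega'}$ meets $\Omega$, since $\Omega$ contains a transversal. By uniqueness, $I_i^{\Omega'}\cap\Omega=I_i^\Omega$ after renumbering. Take unions along an exhausting sequence of windows to obtain the $I_i$. Their uniqueness follows from uniqueness in each window.

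Finally, let $\chi\subset\Omega$. A point of $\Gr_\chi$ is the whole space at the colors below $\Omega$, and it is zero at the high colors. So $\Gr_\chi$ is the variety in \eqref{local}. The formula for $C(u)$ follows from \eqref{Cu}, and the dimension from Proposition \ref{cohom}.
\end{proof}

\begin{corollary}\label{jordan}
The largest Jordan cell of an element of $Z'$ on $M_\chi\neq0$ has size $\dim\Gr_\chi+1$. Also $\dim\Hom_{U'}(N,M)\le1$ for every irreducible $U'$-module $N$.
\end{corollary}

\begin{proof}
Put $r=\dim\Gr_\chi$. Cohomology vanishes above degree $2r$, and the $r$-th power of an ample class is non-zero. For the second claim, $\sigma_\chi$ embeds $\Hom_{U'}(N,M_\chi)$ in $\e_p\Hom_{U'}(N,F^pM^-)$, and Proposition \ref{transfer} applies.
\end{proof}

\subsection{The components and the intervals}

Fix a window $\Omega$ and put
\[
g(u)=\frac{c(u)}{\prod_{l\in\chi^-}(u-l^-)}.
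\]
By \eqref{schur}, $g$ can have a pole at $a$ only if $D_aM^-\ne0$. So $g$ is regular on $J$. Let $o_a\ge0$ be its order of vanishing at $a\in J$. The computation behind the next proposition is in Appendix \ref{app}.

\begin{proposition}\label{shap}
Let $\beta$ be supported in $J$, $|\beta|=k$ and $\chi=\chi^-+\beta$. On $F_\beta M^-$ the map $\sigma_\chi\rho^{(k)}$ is a non-zero multiple of $\prod_{j=1}^k(1+\xi y_j)g(y_j)\,\e_k$.
\end{proposition}

For $[s,b]\subset J$ define $\varphi_{s,b}$ recursively as the largest $j$ such that
\[
F_b^{\,j}F_{b^-}^{\varphi_{s,b^-}}\cdots F_s^{\varphi_{s,s}}M^-\ne0,
\]
and put $\varphi_{b^+,b}=0$. The second main theorem expresses the components and the intervals through $M^-$ and the central character of $M$.

\begin{theorem}\label{formula}
\begin{itemize}
\item[(i)] For $\beta$ supported in $J$ with $|\beta|=k$, there is an isomorphism of $U'$-modules
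\[
M_{\chi^-+\beta}\cong g(y_1)\cdots g(y_k)\,\e_kF_\beta M^-.
\]
\item[(ii)] The bottoms of the intervals $I_i\cap\Omega$ are the entries of $\chi^-$. For $[a,b]\subset J$, the number of these intervals that contain $b^+$ and have bottom in $[a,b]$ is
\[
\max_{a\le s\le b^+}\Big(\varphi_{s,b}-\sum_{s\le t\le b}o_t\Big).
\]
These data determine the intervals $I_i\cap\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{extremal} and \ref{shap}, as $\prod(1+\xi y_j)$ is invertible and central in $H_k$.

For (ii), let the lowering operator of the last simple root act on $M^-$ by zero. Let $q^{\epsilon_n}$, or $E_{nn}$ if $q=1$, act by a generic scalar. Let $M^\circ$ be the irreducible quotient of the parabolically induced $U$-module. It equals $\sum R^kM^-$, so it is discrete and its lowest component in $\Omega$ is $M^-$. By \eqref{schur}, its function $g$ is $u-\theta$ with $\theta$ generic, and this has no zero in $J$. So the components of $M^\circ$ are the modules $\e_kF_\beta M^-$. Let $\h$ and $\h^\circ$ be the representations attached to $M$ and $M^\circ$ in \eqref{local}.

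We have $\e_kF_\beta M^-\ne0$ if and only if the weakly increasing word of content $\beta$ occurs in $F_\beta M^-$. One direction is Lemma \ref{JM}. The other is the argument of Lemma \ref{moves}(i), with $\e_k$ in place of $\rho^{(k)}$. Hence $\nu_{s,b}(\h^\circ)=\varphi_{s,b}$.

By (i), $M_{\chi^-+\beta}\ne0$ if and only if the class of $\prod g(y_j)$ in $H^*(\Gr_\beta(\h^\circ),\C)$ is non-zero. Up to a unit, this class is the top Chern class of $\bigoplus_t(\cY_t^*)^{\oplus o_t}$. This bundle is generated by the sections coming from linear forms on the $\h_t^\circ$. So the class is non-zero exactly when a general such section has a zero.

Choose $o_t$ general linear forms on each $\h^\circ_t$, and let $\h'$ be the largest subrepresentation on which they vanish. We have shown that the subrepresentations of $\h$ and of $\h'$ have the same dimension vectors. Thus $\nu_{a,b}(\h)=\nu_{a,b}(\h')$.

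Put $N_s=\ker(\h^\circ_b\to\h^\circ_{s^-})$, so $\dim N_s=\varphi_{s,b}$. The forms at $t\in[a,b]$ pull back to general forms on $N_a$ vanishing on $N_{t^+}$. The number $\nu_{a,b}(\h')$ is the dimension of their common kernel. In a basis adapted to the flag $(N_s)$, these forms make up a general matrix with a staircase pattern of zeros. By Hall's matching theorem its kernel has dimension $\max_s(\dim N_s-\sum_{s\le t\le b}o_t)$.
\end{proof}

\begin{corollary}\label{ends}
If some $I_i$ has bottom $a$, then $c(a^-)=0$. If some $I_i$ has top $b$, then $c(b)=0$.
\end{corollary}

\begin{proof}
For the first claim, take a window containing $a$ and $a^-$, and use that $g$ is regular at $a^-$. For the second, twist $M$ by the Cartan involution. This acts on entries by $\langle s\rangle\mapsto\langle1-m-s\rangle$ and on roots of $c$ by $\langle s\rangle\mapsto\langle-m-s\rangle$, where $s\in\C$ and $\log q$ is fixed. Now apply the first claim.
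\end{proof}

The third main theorem says when the restriction behaves as in the finite dimensional case.

\begin{theorem}\label{semisimple}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $M$ is completely reducible over $U'$.
\item[(ii)] $Z'$ is diagonalizable on $M$.
\item[(iii)] $|I_i\cap I_j|\le1$ for all $i\ne j$.
\item[(iv)] Every non-zero $M_\chi$ is an irreducible $U'$-module.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iv) implies (i), and (i) implies (ii) by Schur's lemma. If $I_i$ and $I_j$ both contain $a$ and $a^+$, then some transversal $\chi$ comes from two tuples. The local algebra $\cZ_\chi$ then has dimension at least $2$. So (ii) implies (iii).

Assume (iii). Fix a window and use induction on $|\beta|$, where $\chi=\chi^-+\beta$. Let $\beta\ne0$, let $a$ be its largest color, and let $0\ne N\subset M_\chi$ be a submodule. By Proposition \ref{extremal} and Lemma \ref{moves}(i), $M_\chi=R_aM_{\chi-\alpha_a}$ and $D_aN\ne0$. By induction, $D_aN=M_{\chi-\alpha_a}$. Condition (iii) gives $\dim\h_a\le1$, so $M_{\chi+\alpha_a}=0$. Therefore
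\[
M_\chi=R_aD_aN\subset D_aR_aN+N=N.\qedhere
\]
\end{proof}

\begin{example}
For a finite dimensional module the intervals are pairwise disjoint and each $\Gr_\chi$ is a point. This is the classical branching rule.

At the other extreme, suppose that an orbit contains $r$ entries of $\chi$ and no root of $c$. By Corollary \ref{ends}, the corresponding $r$ intervals are the whole orbit. They contribute to $\Gr_\chi$ the partial flag variety of $\C^r$ whose type is given by the multiplicities of these entries. For $r=2$ it is $\mathbb P^1$ when the entries differ and a point when they coincide. This recovers the Jordan cells of size $2$ in the irreducible modules of \cite{FGR} and \cite{FRZ} whose singular pair lies in row $n-1$.
\end{example}

\section{Betweenness conditions for $\gl_n$}

Let $q=1$. Colors are now complex numbers, intervals lie in cosets of $\mathbb Z$, and $a(\eta)=a+\eta$. In this case a single central element detects the dimension of $\Gr_\chi$.

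\begin{theorem}\label{classical}
Let $M$ be an irreducible $\gl_n$-module on which the center of $U(\gl_{n-1})$ acts locally finitely. Then Theorems \ref{main}, \ref{formula} and \ref{semisimple} hold for $M$. The largest Jordan cell of $\sum_{i,j<n}E_{ij}E_{ji}$ on $M_\chi\ne0$ has size $\dim\Gr_\chi+1$.
\end{theorem}

\begin{proof}
Only the last claim remains. The Casimir element acts on $V^{\otimes p}\otimes M^-$ as a scalar plus $2(y_1+\dots+y_p)$. So its nilpotent part in $\cZ_\chi$ is $2\sum_ac_1(\cY_a)$. This is the negative of an ample class.
\end{proof}

\begin{example}
The variety $\Gr_\chi$ can be reducible. The functors $F_a$ make the irreducible highest weight $\gl_m$-modules with integral weights into the $m$-th tensor power of the natural crystal \cite[Chapter 4]{BK2}. The numbers $\varphi_{s,b}$ are then string lengths in this crystal.

Take $m=5$ and the module $L$ corresponding to a tableau with rows $(0,0,0)$ and $(1,2)$. It has $\varphi_{0,0}=2$, $\varphi_{1,1}=1$ and $\varphi_{0,1}=2$. Let $M$ be the $\gl_6$-module $M^\circ$ built from $L$ as in the proof of Theorem \ref{formula}. Its intervals meet $\Omega=[0,2]$ in
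\[
[0,2],\quad[0,1],\quad[1,2],\quad\{0\},\quad\{2\}.
\]
For $\chi=\{0,0,1,2,2\}$, the variety $\Gr_\chi$ is a union of two projective lines meeting in a point. Hence $\cZ_\chi\cong\C[s,t]/(s,t)^2$.
\end{example}

\appendix
\section{}\label{app}

\subsection{Proof of Proposition \ref{relations}}

Decompose $W\otimes W$ into $V\otimes V$, $V\otimes w_n$, $w_n\otimes V$ and $\C w_n\otimes w_n$. Put $x=1+\xi y$. By \eqref{YT}, the operators $1\otimes Y_M$ and $Y_{W\otimes M}$ have matrices
\[
\begin{pmatrix}y_1&\delta_1&0&0\\ \rho_1&\theta_1&0&0\\0&0&y&\delta\\0&0&\rho&\theta\end{pmatrix},\qquad
\begin{pmatrix}y_2&0&T\delta_1&0\\0&y&x&q\delta\\ \rho_1T&x&\theta_1+\xi x&q\xi\delta\\0&q\rho&q\xi\rho&q^2\theta+q\end{pmatrix}.
\]
They commute by naturality. The entries $(4,1)$, $(1,4)$ and $(3,2)$ of the two products give
\[
\rho\rho_1T=q\rho\rho_1,\qquad q\delta_1\delta=T\delta_1\delta,\qquad yx+q\delta\rho=\rho_1T\delta_1+x\theta_1.
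\]
These identities prove the proposition.\qed

\subsection{Proof of Proposition \ref{shap}}

Put $\kappa_k=1+q^{-2}+\dots+q^{2-2k}\ne0$ and
\[
r_j=\frac{u-y_j^-}{u-y_j}=q^{-2}+q^{-1}\frac{1+\xi u}{u-y_j},\qquad \Psi_k=\e_k\frac{1+\xi u}{u-y_k}\e_k.
\]
We first show that
\begin{equation}\label{HL}
\kappa_k\Psi_k=(q\,r_1\cdots r_k-q^{1-2k})\e_k.
\end{equation}
This is clear for $k=1$. Apply \eqref{bern} to $f=(u-y_{k+1})^{-1}$ and multiply by $\e_{k+1}$ on both sides. We get $\Psi_{k+1}=\e_{k+1}\Psi_kr_{k+1}\e_{k+1}$. By induction,
\[
\kappa_k\Psi_{k+1}=q\,r_1\cdots r_{k+1}\e_{k+1}-q^{1-2k}(q^{-2}\e_{k+1}+q^{-1}\Psi_{k+1}),
\]
which is \eqref{HL} for $k+1$.

Let $\pi=\sum_{a\in J}\pi_a$ and $\delta_J=\pi\delta$. The function
\[
G(u)=u-\theta-\rho(u-y)^{-1}(1-\pi)\delta
\]
has values in $\operatorname{End}_{U'}M$ and is regular on $J$. Restrict \eqref{comm} to $FM$ and project onto $FM$. On the part of the image of $\delta_1$ where $y_1$ has color outside $J$, write $T$ as in \eqref{tau}. The projection kills the term $\tau$. Thus on $FM$,
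\begin{equation}\label{commJ}
q\,\delta_J\rho=\rho_1T(1\otimes\delta_J)-(1+\xi y)(1\otimes G)(y).
\end{equation}

Put $\gamma(u)=-q^{-1}(1+\xi u)g(u)$. We claim that on $F^kM^-$,
\begin{equation}\label{claim}
\delta_J\rho^{(k)}=\kappa_k(1\otimes\rho^{(k-1)})\,\gamma(y_k)\,\e_k.
\end{equation}
On $M^-$ we have $\delta_J=0$ and $G=g$, so \eqref{commJ} gives the case $k=1$. Assume \eqref{claim} for $k$. Together with \eqref{shift} and \eqref{schur}, it gives
\[
G(u)\rho^{(k)}=\rho^{(k)}\Big(g(u)\,r_1\cdots r_k+\kappa_k\frac{\gamma(y_k)}{u-y_k}\Big)\e_k.
\]
By \eqref{HL} this becomes
\[
-(1+\xi u)G(u)\rho^{(k)}=\rho^{(k)}\Big(q^{1-2k}\gamma(u)+\kappa_k(1+\xi u)\frac{\gamma(u)-\gamma(y_k)}{u-y_k}\Big)\e_k.
\]
Both sides are regular on $J$, so we may substitute $u=y_{k+1}$. Then \eqref{commJ} and \eqref{bern} give
\begin{align*}
q\,\delta_J\rho^{(k+1)}&=(1\otimes\rho^{(k)})\Big(\kappa_kT_k\gamma(y_k)+q^{1-2k}\gamma(y_{k+1})\\
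&\hspace{7em}+\kappa_k(1+\xi y_{k+1})\frac{\gamma(y_{k+1})-\gamma(y_k)}{y_{k+1}-y_k}\Big)\e_k\\
&=(1\otimes\rho^{(k)})\,\gamma(y_{k+1})\,\e_k(\kappa_kT_k+q^{1-2k})\e_k.
\end{align*}
The decomposition of $S_{k+1}$ into cosets of $S_k$ gives $\e_k(\kappa_kT_k+q^{1-2k})\e_k=q\kappa_{k+1}\e_{k+1}$. This proves \eqref{claim}.

By Proposition \ref{extremal}, $\sigma_\chi$ is the $k$-th iterate of $\delta_J$ on $M_\chi$. Iterating \eqref{claim}, we obtain $\sigma_\chi\rho^{(k)}=\kappa_1\cdots\kappa_k\,\gamma(y_1)\cdots\gamma(y_k)\,\e_k$.\qed

\end{document}
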